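\documentclass[a4paper,oneside,onecolumn,12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{obs}{Observation}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{conj}{Open problem}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Bool}{\mathrm{Bool}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\title{Completing algebraic and ordered set systems\\ to maximum ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

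\begin{document}
\maketitle

\begin{abstract}
A set system $\cF\subseteq 2^{[n]}$ shatters $S$ if every subset of $S$ is cut
out by a member of $\cF$. If no set of $d+1$ elements is shattered, then
$|\cF|\le\sum_{i\le d}\binom ni$, and in the case of equality $\cF$ is called
maximum. Floyd and Warmuth asked whether every set system lies in a maximum one
of comparable Vapnik--Chervonenkis dimension. We give two operations that build
large shattering-extremal systems from simpler ones. With them we prove that,
over any field, the sets defined by Boolean combinations of a bounded number of
polynomial equations, of bounded degree and in a bounded number of variables, lie
in a maximum system whose dimension does not depend on the ground set. The same
holds for Boolean combinations of systems of $VC$ dimension $1$ and of systems
whose intersections form only short chains. We also answer two questions of
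Chase, Chornomaz, Hanneke, Moran and Yehudayoff: for every $d$ there is a maximum
system of dimension $d$ whose dual $VC$ dimension and Radon number are $2d+1$.
\end{abstract}

\section{Introduction}

All set systems in this paper live on a finite ground set, which we usually
identify with $[n]=\{1,\dots,n\}$. We put $[0]=\emptyset$ and
$(x,n]=[n]\setminus[x]$. The trace of $\cF\subseteq 2^{[n]}$ on a set $Y$ is
$\cF|_Y=\{F\cap Y: F\in\cF\}$.

\begin{defi}
A set $S$ is shattered by $\cF$ if $\cF|_S=2^S$. We write $Sh(\cF)$ for the
family of shattered sets. The size of its largest member is the $VC$ dimension of
$\cF$.
\end{defi}

The basic fact about shattering is the Sauer inequality \cite{Sauer,Shelah},
which we need in the form given by Pajor \cite{Pajor}.

\begin{prop}\label{sauer}
Every set system satisfies $|\cF|\le|Sh(\cF)|$.
\end{prop}

\begin{defi}
A set system $\cF\subseteq 2^{[n]}$ is shattering-extremal, or simply extremal,
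if $|\cF|=|Sh(\cF)|$. It is $d$-maximum if it is extremal and $Sh(\cF)$ consists
of all sets of size at most $d$.
\end{defi}

M\'esz\'aros and R\'onyai described the extremal systems of $VC$ dimension $1$ in
\cite{MR1}. In \cite{MR2} they showed that those of dimension at most $2$ can be
built by adding one set at a time, and they proposed a similar process for higher
dimensions. Chalopin, Chepoi, Moran and Warmuth \cite{CCMW}, using an example of
Hall, showed that this process already misses some $3$-maximum systems. So other
tools are needed to understand how rich the extremal systems of a given dimension
are. A natural way to measure this richness is to ask which set systems they
contain.

\begin{defi}
For $\cF\subseteq 2^{[n]}$ let $\mu(\cF)$ be the least $d$ such that $\cF$ is
contained in a $d$-maximum system on $[n]$.
\end{defi}

Floyd and Warmuth \cite{FW} asked whether $\mu$ is at most linear in the $VC$
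dimension. Their motivation was sample compression: a $d$-maximum system has a
compression scheme of size $d$ \cite{FW}, even an unlabeled one \cite{CCMW}, and
its subsystems inherit it. Chase, Chornomaz, Hanneke, Moran and Yehudayoff
\cite{CCHMY} showed that the answer is negative. Their proof uses the \emph{dual
$VC$ dimension} of $\cF$, the largest $m$ such that some $m$ members of $\cF$ cut
the ground set into $2^m$ nonempty parts. It also uses the \emph{Radon number} of
a convexity space attached to $\cF$, about which we need only the following.

\begin{prop}\label{chase}
(See \cite{CCHMY}.) The dual $VC$ dimension of a set system is at most its Radon
number. The Radon number of an extremal system of $VC$ dimension $d$ is at most
$2d+1$.
\end{prop}

In general the dual dimension can be exponential in the $VC$ dimension, hence so
can $\mu$. The following questions were left open in \cite{CCHMY}.

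\begin{conj}\label{op1}
Is $\mu(\cF)$ bounded by some function of the $VC$ dimension of $\cF$?
\end{conj}

\begin{conj}\label{op2}
Is there, for every $d$, an extremal or even a maximum system of $VC$ dimension
$d$ whose dual $VC$ dimension is $2d+1$? Is there one with Radon number $2d+1$?
\end{conj}

Few families are known to have maximum completions of bounded dimension.
Ben-David and Litman \cite{BDL} proved this for the sets defined by one
inequality from a finite dimensional real vector space of functions. Alon, Moran
and Yehudayoff \cite{AMY} placed the lines of a projective plane in a $2$-maximum
system. If the completion only has to be extremal, then more is known. It exists
for partial cubes of dimension $2$ and for oriented matroids \cite{CKP1,CKP2}, and
for intersection-closed systems \cite{RR}. The recent compression scheme of size
$O(d^2\log^2d)$ due to Cai et al.\ \cite{Cai} works for all set systems, but it
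does not produce completions.

In this paper we show that bounded completions survive Boolean operations in two
broad settings. We bound $\mu$, independently of the ground set, for all families
defined by Boolean combinations of polynomial equations over an arbitrary field
(Theorem \ref{algebraic}). More generally, we bound it for Boolean combinations
of abstract ``equations'' and of systems of $VC$ dimension $1$ (Theorem
\ref{general}). The same construction settles Open problem \ref{op2} completely
(Theorem \ref{dual}). Our answer to Open problem \ref{op1} is only partial: it is
positive for these families, and we do not decide it for arbitrary set systems.

Section \ref{prelim} collects the facts we need about extremal systems and
matroids. Section \ref{constr} introduces the two building steps. The main
results are proved in Section \ref{main}, and Section \ref{remarks} discusses
what remains to be done.

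\section{Preliminaries}\label{prelim}

Proposition \ref{sauer} gives a convenient way to recognize extremal systems.

\begin{obs}\label{criterion}
If $Sh(\cF)\subseteq\Sigma$ and $|\cF|=|\Sigma|$, then $\cF$ is extremal and
$Sh(\cF)=\Sigma$. In particular, $\cF$ is $d$-maximum if it has
$\sum_{i\le d}\binom ni$ members and shatters no set of size $d+1$.
\end{obs}

The next two lemmas are standard. We include their short proofs.

\begin{lemma}\label{traces}
If $\cF$ is extremal, then $\bigl|\cF|_Y\bigr|=|Sh(\cF)\cap 2^Y|$ for every
$Y\subseteq[n]$.
\end{lemma}

\pf Clearly $Sh(\cF|_Y)=Sh(\cF)\cap2^Y$, so we have to show that $\cF|_Y$ is
extremal. By induction we may assume that $Y=[n]\setminus\{i\}$. Let $\cG$ be the
family of those $G\subseteq Y$ for which both $G$ and $G\cup\{i\}$ lie in $\cF$.
If $S\in Sh(\cG)$, then $S\cup\{i\}\in Sh(\cF)$. Therefore
\[
|\cF|=\bigl|\cF|_Y\bigr|+|\cG|\le|Sh(\cF|_Y)|+|Sh(\cG)|\le|Sh(\cF)|=|\cF|,
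\]
and Proposition \ref{sauer} must hold with equality for $\cF|_Y$. \done

\begin{prop}\label{strong}
(See \cite{BR}.) If an extremal system $\cF$ shatters $S$, then there is a set
$I\subseteq[n]\setminus S$ such that $H\cup I\in\cF$ for all $H\subseteq S$.
\end{prop}

\begin{lemma}\label{complement}
If $\cF$ is $d$-maximum and $0\le d<n$, then $2^{[n]}\setminus\cF$ is
$(n-d-1)$-maximum.
\end{lemma}

\pf The number of members is the required one. Let $|R|=n-d$. Proposition
\ref{strong}, applied to $S=[n]\setminus R$, gives a set $I\subseteq R$ such that
all sets with trace $I$ on $R$ belong to $\cF$. Hence $2^{[n]}\setminus\cF$ does
not shatter $R$. \done

For a fixed $Z\subseteq[n]$, replacing every member $F$ by $F\triangle Z$ changes
neither $|\cF|$ nor $Sh(\cF)$. We call this a \emph{bit flip}. It preserves
$\mu$. In particular $\mu$ does not change if all members are replaced by their
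complements.

We use the basic language of matroids \cite{Oxley}. Consider a matroid on $[n]$
with closure operator $\cl$ and rank function $\rk$. A \emph{flat} is a set $K$
with $\cl(K)=K$. Intersections of flats are flats. For $A\subseteq[n]$ and for an
independent set $B$, put
\begin{align*}
B(A)&=\{x\in A: x\notin\cl(A\cap[x-1])\},\\
I(B)&=\{x\in[n]: x\in\cl(B\cap[x-1])\}.
\end{align*}
Thus $B(A)$ is the greedy basis of $A$, and $I(B)$ is disjoint from $B$. The
following partition of $2^{[n]}$ into intervals is familiar from the theory of
external activity; see \cite{Crapo,Dawson}.

\begin{lemma}\label{greedy}
For all $A$ and $x$, the set $B(A)\cap[x]$ is a basis of $A\cap[x]$. For an
independent set $B$ we have $B(A)=B$ if and only if
$B\subseteq A\subseteq B\cup I(B)$.
\end{lemma}

\pf The first statement follows by induction on $x$. If $B(A)=B$, then every
$x\in A\setminus B$ lies in $\cl(A\cap[x-1])=\cl(B\cap[x-1])$, so $x\in I(B)$.
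Conversely, if $B\subseteq A\subseteq B\cup I(B)$, then
$\cl(A\cap[x-1])=\cl(B\cap[x-1])$ for all $x$. An element $x\in A$ lies in this
closure exactly when $x\notin B$. \done

Finally we quote two results that enter only in Section \ref{main}.

\begin{prop}\label{edmonds}
(Edmonds and Rota; see \cite{Oxley}.) Let $\rho:2^{[n]}\to\mathbb{Z}$ be
nondecreasing and submodular, with $\rho(\emptyset)=0$. The sets $I$ such that
$|J|\le\rho(J)$ for all $J\subseteq I$ are the independent sets of a matroid.
\end{prop}

\begin{prop}\label{dudley}
(See \cite{BDL}.) If $V$ is a vector space of real functions on $[n]$, then the
family of the sets $\{x:p(x)>0\}$, $p\in V$, has $\mu\le\dim V$.
\end{prop}

\section{Construction of extremal families}\label{constr}

We now describe two building steps. Each of them adds many sets at once, and each
uses the natural order of $[n]$.

Let $\cA\subseteq 2^{[n]}$ be nonempty and let $M\notin\cA$. The \emph{break} of
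$M$ with respect to $\cA$ is the least $x\in[n]$ such that
$M\cap[x]\notin\cA|_{[x]}$.

\begin{itemize}
\item \textbf{Step A} - Given nonempty systems $\cA,\cB\subseteq 2^{[n]}$, let
$\cA*\cB$ consist of the members of $\cA$, together with all sets $M\notin\cA$
whose break $x$ satisfies $M\cap(x,n]\in\cB|_{(x,n]}$.
\end{itemize}

In words, a member of $\cA*\cB$ follows $\cA$ for as long as it can, and after
the break it follows $\cB$.

\begin{lemma}\label{stepA}
Let $\cF$ and $\cG$ be nonempty extremal systems. Then $\cF*\cG$ is extremal and
\[
Sh(\cF*\cG)=Sh(\cF)*Sh(\cG).
\]
It contains $(F\cap[y])\cup(G\setminus[y])$ for all $F\in\cF$, $G\in\cG$ and
$0\le y\le n$. If $\cF$ is $a$-maximum and $\cG$ is $b$-maximum, then $\cF*\cG$
is $(a+b+1)$-maximum.
\end{lemma}

\pf We count the members of $\cA*\cB$ according to their break. There are
$2\bigl|\cA|_{[x-1]}\bigr|$ subsets of $[x]$ whose trace on $[x-1]$ lies in
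$\cA|_{[x-1]}$, and they include all members of $\cA|_{[x]}$. Hence
\[
|\cA*\cB|=|\cA|+\sum_{x=1}^n
\Bigl(2\bigl|\cA|_{[x-1]}\bigr|-\bigl|\cA|_{[x]}\bigr|\Bigr)\cdot
\bigl|\cB|_{(x,n]}\bigr|.
\]
This depends only on the sizes of the traces of $\cA$ and $\cB$. The family
$Sh(\cF)$ is closed under taking subsets, so its trace on $Y$ is
$Sh(\cF)\cap2^Y$. By Lemma \ref{traces} the traces of $\cF$ and of $Sh(\cF)$
therefore have the same sizes, and likewise for $\cG$. We obtain
$|\cF*\cG|=|Sh(\cF)*Sh(\cG)|$.

Now let $R\notin Sh(\cF)*Sh(\cG)$, and let $x$ be the break of $R$ with respect
to $Sh(\cF)$. Then $\cF$ does not shatter $R\cap[x]$, and $\cG$ does not shatter
$R\cap(x,n]$. Choose subsets $P$ and $Q$ of these two sets which are missing from
the respective traces. Suppose that $M\in\cF*\cG$ and $M\cap R=P\cup Q$. By the
choice of $P$ we have $M\cap[x]\notin\cF|_{[x]}$. So $M\notin\cF$, and its break
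is at most $x$. It follows that $M$ agrees on $(x,n]$ with a member of $\cG$,
contrary to the choice of $Q$. Thus $R$ is not shattered, and Observation
\ref{criterion} gives the first claim.

If $M=(F\cap[y])\cup(G\setminus[y])$ is not in $\cF$, then its break is larger
than $y$, so $M$ agrees with $G$ after the break. This is the second claim.

Finally, when $\cF$ is $a$-maximum, the break of a set $R$ with respect to
$Sh(\cF)$ is the $(a+1)$st element of $R$. If also $\cG$ is $b$-maximum, then
$Sh(\cF)*Sh(\cG)$ consists of the sets of size at most $a+1+b$. \done

The second step needs maximum systems of all dimensions at the same time. A
\emph{flag} is a sequence $\cF^0\subseteq\cF^1\subseteq\cF^2\subseteq\cdots$ in
which $\cF^j$ is $j$-maximum for every $j$.

\begin{lemma}\label{flag}
For every $d$-maximum system $\cF$ there is a flag with $\cF^d=\cF$.
\end{lemma}

\pf If $d\ge n$, then $\cF=2^{[n]}$, and we may take for $\cF^j$ the family of
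all sets of size at most $j$. So let $d<n$. The system $\{\emptyset\}$ is
$0$-maximum. By Lemma \ref{stepA} with $y=0$, every $j$-maximum system $\cG$ is
contained in the $(j+1)$-maximum system $\{\emptyset\}*\cG$. This gives $\cF^j$
for $j>d$.

In the same way, and by Lemma \ref{complement}, we find maximum systems
\[
2^{[n]}\setminus\cF=\cG^{n-d-1}\subseteq\cG^{n-d}\subseteq\dots\subseteq\cG^{n-1}
\]
of the indicated dimensions. Put $\cF^j=2^{[n]}\setminus\cG^{n-j-1}$ for
$0\le j<d$, and apply Lemma \ref{complement} again. \done

\begin{itemize}
\item \textbf{Step B} - Given a flag $(\cF^j)$ and a matroid on $[n]$, let $\cM^j$
consist of all sets $A$ whose greedy basis $B=B(A)$ satisfies
\[
|B|\le j\qquad\text{and}\qquad A\cap I(B)\in\cF^{\,j-|B|}\big|_{I(B)}.
\]
\end{itemize}

Here $j$ acts as a budget. Each element of the greedy basis costs one unit, and
the rest is spent on the elements that the basis spans.

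\begin{lemma}\label{stepB}
The systems $\cM^j$ form a flag. If $K$ is a flat of rank at most $r$ and
$F\in\cF^d$, then $K\cap F\in\cM^{d+r}$.
\end{lemma}

\pf It is clear that $\cM^j\subseteq\cM^{j+1}$. Fix an independent set $B$ with
$|B|\le j$. By Lemmas \ref{greedy} and \ref{traces}, the number of members of
$\cM^j$ with greedy basis $B$ is
\[
\sum_{i\le j-|B|}\binom{|I(B)|}{i}.
\]
By Lemma \ref{greedy} this is also the number of sets of size at most $j$ with
greedy basis $B$. Summing over $B$ we get $|\cM^j|=\sum_{i\le j}\binom ni$.

Next we show that $\cM^j$ shatters no set $R$ of size $j+1$. If $R$ is
independent, then no member of $\cM^j$ contains it, because all members have rank
at most $j$. Otherwise let $B=B(R)$, so that $|B|\le j$. The set $R\setminus B$
has $j-|B|+1$ elements. Hence it has a subset $Q$ which is not the trace on
$R\setminus B$ of any member of $\cF^{\,j-|B|}$.

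Suppose that $A\in\cM^j$ and $A\cap R=B\cup Q$, and write $B'=B(A)$. Since
$B\subseteq A$, we have $|B'|\ge|B|$. Moreover, every $x\in R\setminus B$
satisfies
\[
x\in\cl(B\cap[x-1])\subseteq\cl(A\cap[x-1])=\cl(B'\cap[x-1]),
\]
which means that $R\setminus B\subseteq I(B')$. By the definition of $\cM^j$, the
set $A$ therefore agrees on $R\setminus B$ with a member of
$\cF^{\,j-|B'|}\subseteq\cF^{\,j-|B|}$. This contradicts the choice of $Q$. By
Observation \ref{criterion} the system $\cM^j$ is $j$-maximum.

For the last claim let $A=K\cap F$ and $B=B(A)$. Then $|B|\le r$ and
$I(B)\subseteq\cl(B)\subseteq K$. Hence $A\cap I(B)=F\cap I(B)$, and
$F\in\cF^d\subseteq\cF^{\,d+r-|B|}$. \done

As an illustration take the matroid of a projective plane, and let $\cF^j$
consist of the sets that omit at most $j$ points. Then $\cM^2$ consists of the
empty set, the singletons, and one set for each pair $x<y$. This set is formed by
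$x$ and by all points $z\ge y$ of the line through $x$ and $y$. Every line occurs,
so we recover the result of \cite{AMY}.

From now on we use the two steps only through the following inequalities. A
\emph{chain} is a set system that is totally ordered by inclusion.

\begin{prop}\label{rules}
Let $\cF,\cG\subseteq2^{[n]}$.
\begin{itemize}
\item[(i)] If $\cC$ is a chain, then
\[
\mu\bigl(\{(F\cap C)\cup(G\setminus C): F\in\cF,\ G\in\cG,\ C\in\cC\}\bigr)
\le\mu(\cF)+\mu(\cG)+1.
\]
\item[(ii)] If $\cK$ is a family of flats of rank at most $r$ in a matroid on
$[n]$, then
\[
\mu\bigl(\{K\cap F: K\in\cK,\ F\in\cF\}\bigr)\le\mu(\cF)+r.
\]
\end{itemize}
\end{prop}

\pf We may replace $\cF$ and $\cG$ by maximum systems of dimensions $\mu(\cF)$
and $\mu(\cG)$ that contain them. For (i), renumber the ground set so that all
members of $\cC$ are initial segments, and use Lemma \ref{stepA}. For (ii), use
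Lemmas \ref{flag} and \ref{stepB}. \done

Neither bound can be improved. With $\cC=\{\emptyset,[n]\}$, part (i) gives
$\mu(\cF\cup\cG)\le\mu(\cF)+\mu(\cG)+1$. The sets of size at most $a$, together
with the complements of the sets of size at most $b$, shatter every set of size
$a+b+1$. With $\cF=\{[n]\}$, part (ii) gives $\mu\le r$ for the flats of rank at
most $r$, and these flats shatter every independent set of size $r$.

\section{Main results}\label{main}

For set systems $\cK_1,\dots,\cK_s$ on $[n]$, let $\Bool(\cK_1,\dots,\cK_s)$ be
the family of all sets that can be formed from some
$K_1\in\cK_1,\dots,K_s\in\cK_s$ by unions, intersections and complements. The
sets $K_i$ and the formula may both vary.

\begin{thm}\label{algebraic}
Let $\mathbb{F}$ be a field and let $X\subseteq\mathbb{F}^k$ be finite. Let $\cK$
be the family of the zero sets in $X$ of the polynomials of degree at most
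$\delta$. Then for every $s\ge1$
\[
\mu\bigl(\Bool(\underbrace{\cK,\dots,\cK}_{s})\bigr)\le(s+1)\binom{k+s\delta}{k}.
\]
\end{thm}

Proposition \ref{rules} does not allow us to take the union of two sets that vary
independently. The next lemma gets around this by writing a Boolean combination
as a nested difference, a device that goes back to Hausdorff.

\begin{lemma}\label{difference}
Suppose that a matroid of rank at most $r$ on $[n]$ has among its flats all sets
$K_1\cup\dots\cup K_s$ with $K_i\in\cK_i\cup\{\emptyset\}$. Then
$\mu(\Bool(\cK_1,\dots,\cK_s))\le(s+1)r$.
\end{lemma}

\pf Put $\cD_0=\{\emptyset\}$ and
\[
\cD_{j+1}=\{L\setminus D: L\text{ is a flat},\ D\in\cD_j\}.
\]
Complementing all members of $\cD_j$ preserves $\mu$. So Proposition
\ref{rules}(ii) gives $\mu(\cD_j)\le jr$ by induction. It remains to show that
$\Bool(\cK_1,\dots,\cK_s)\subseteq\cD_{s+1}$.

Fix sets $K_i\in\cK_i$, and for $x\in[n]$ let $\tau(x)=\{i\in[s]:x\in K_i\}$. A
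Boolean combination of the $K_i$ has the form $\tau^{-1}(S_0)$ for some
$S_0\subseteq2^{[s]}$. Recursively, let $U_j$ be the family of all supersets in
$[s]$ of members of $S_j$, and let $S_{j+1}=U_j\setminus S_j$. Every member of
$S_{j+1}$ properly contains a member of $S_j$. Hence the members of $S_j$ have at
least $j$ elements, and $S_{s+1}=\emptyset$.

Since $U_j$ is closed under taking supersets,
\[
\tau^{-1}(U_j)=\bigcap_{Z\in 2^{[s]}\setminus U_j}\ \bigcup_{i\in[s]\setminus Z}K_i .
\]
This is an intersection of flats, hence a flat. Also
$\tau^{-1}(S_j)=\tau^{-1}(U_j)\setminus\tau^{-1}(S_{j+1})$. By downward induction
on $j$ we get $\tau^{-1}(S_j)\in\cD_{s+1-j}$, and the case $j=0$ is the claim.
\done

\noindent\textbf{Proof:} (of Theorem \ref{algebraic}) Assign to $x\in X$ the
vector of the values at $x$ of all monomials of degree at most $s\delta$. These
vectors define a matroid on $X$ of rank at most $\binom{k+s\delta}{k}$. The zero
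set of a polynomial of degree at most $s\delta$ consists of the points whose
vectors lie in the kernel of a linear functional, so it is a flat. A union of at
most $s$ members of $\cK$ is the zero set of a product of at most $s$
polynomials, the empty product being $1$. Thus Lemma \ref{difference} applies.
\done

The field plays only a minor role here. What matters is that zero sets satisfy a
chain condition, the one that defines equations in model theory \cite{PS}.

\begin{defi}
The height of a set system $\cK$ is the largest $h$ for which there are elements
$x_1,\dots,x_h$ and members $K_1,\dots,K_h\in\cK$ such that $x_i\notin K_i$ for
all $i$, and $x_j\in K_i$ whenever $j<i$.
\end{defi}

For example, suppose that any $t$ distinct members of $\cK$ have fewer than $t$
common elements. Then the height is less than $2t$, since otherwise
$K_{t+1},\dots,K_{2t}$ would all contain $x_1,\dots,x_t$. Our second theorem
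covers all systems of bounded height, and it also admits systems of $VC$
dimension $1$, whose height can be arbitrarily large. Let $R_s(m)$ be the least
$N$ such that every $s$-colouring of the pairs of an $N$-element set has a
monochromatic subset of size $m$.

\begin{thm}\label{general}
Let $s\ge1$ and $t\ge0$. Suppose that $\cC_1,\dots,\cC_t$ have $VC$ dimension at
most $1$ and that $\cK_1,\dots,\cK_s$ have height at most $h$. Then
\[
\mu\bigl(\Bool(\cC_1,\dots,\cC_t,\cK_1,\dots,\cK_s)\bigr)
<8^t\,(s+1)\,2^{R_s(h+2)}.
\]
\end{thm}

We first replace the matroid of monomials by one that exists for every system of
bounded height. The argument is in the spirit of Dilworth's embedding of finite
lattices into geometric ones; see \cite{CD}.

\begin{lemma}\label{matroid}
If $\cK$ has height at most $h$, then there is a matroid of rank less than $2^h$
in which every member of $\cK$ is a flat.
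\end{lemma}

\pf Call a set \emph{closed} if it is an intersection of members of $\cK$, the
empty intersection being $[n]$. Let $\langle A\rangle$ be the smallest closed set
containing $A$. Given closed sets $L_0\subsetneq L_1\subsetneq\dots\subsetneq L_m$,
we can choose $x_i\in L_i\setminus L_{i-1}$ and $K_i\in\cK$ with
$L_{i-1}\subseteq K_i$ and $x_i\notin K_i$. Hence $m\le h$.

Let $\ell(A)$ be the largest $m$ for which such a sequence ends with
$L_m=\langle A\rangle$, and put
\[
u(A)=2^{h-\ell(A)},\qquad \rho(A)=2^h-u(A).
\]
Then $\rho$ is nondecreasing and integer valued, with $\rho(\emptyset)=0$ and
$\rho([n])<2^h$. Moreover $\rho(A)<\rho(A')$ whenever
$\langle A\rangle\subsetneq\langle A'\rangle$.

We check that $\rho$ is submodular. If
$\langle A\rangle\subseteq\langle A'\rangle$, then $\rho(A\cup A')=\rho(A')$ and
$\rho(A\cap A')\le\rho(A)$. If $\langle A\rangle$ and $\langle A'\rangle$ are
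incomparable, then $\langle A\cap A'\rangle$ is a proper subset of both, so
\[
u(A\cap A')\ge2\max\{u(A),u(A')\}\ge u(A)+u(A').
\]
In both cases $\rho(A\cup A')+\rho(A\cap A')\le\rho(A)+\rho(A')$.

Proposition \ref{edmonds} now yields a matroid of rank less than $2^h$. Suppose
that $K\in\cK$ and $y\in\cl(K)\setminus K$. Then there is a circuit $J\cup\{y\}$
with $J\subseteq K$. All proper subsets of this circuit are independent, so
\[
|J|\le\rho(J)\le\rho(J\cup\{y\})<|J|+1.
\]
Hence $\rho(J)=\rho(J\cup\{y\})$. This forces $y\in\langle J\rangle\subseteq K$, a
contradiction. \done

\noindent\textbf{Proof:} (of Theorem \ref{general}) We may assume that all the
given systems are nonempty. First let $t=0$. Each system
$\cK_a\cup\{\emptyset\}$ has height at most $h+1$, because in the definition of
height only $K_1$ can be empty. Let $\cU$ be the family of the unions
$K_1\cup\dots\cup K_s$ with $K_a\in\cK_a\cup\{\emptyset\}$.

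Suppose that $x_1,\dots,x_N$ and $U_1,\dots,U_N\in\cU$ are as in the definition
of height, and write $U_i=K_{i,1}\cup\dots\cup K_{i,s}$. Colour a pair $j<i$ with
an index $a$ such that $x_j\in K_{i,a}$. Since $x_i\notin K_{i,a}$ for every $a$,
a monochromatic set of $h+2$ indices in colour $a$ would show that
$\cK_a\cup\{\emptyset\}$ has height at least $h+2$. Hence $N<R_s(h+2)$. Lemmas
\ref{matroid} and \ref{difference} give
\begin{equation}\label{base}
\mu(\Bool(\cK_1,\dots,\cK_s))+1\le(s+1)\,2^{R_s(h+2)}.
\end{equation}

Next we reduce a system $\cC$ of $VC$ dimension at most $1$ to three chains. Fix
$Z\in\cC$ and let $\cC'=\{C\triangle Z:C\in\cC\}$, so that $\emptyset\in\cC'$.
For $x\in[n]$ let $\cC'_x$ be the family of the members of $\cC'$ that contain
$x$. Any two families $\cC'_x$ and $\cC'_y$ are nested or disjoint, for otherwise
$\{x,y\}$ would be shattered. So the members of $\cC'$ can be numbered in such a
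way that each nonempty $\cC'_x$ occupies an interval of positions $[p_x,q_x]$.
The member in position $p$ is then
\[
\{x:\cC'_x\ne\emptyset,\ p_x\le p\}\cap\{x:\cC'_x\ne\emptyset,\ q_x\ge p\}.
\]
As $p$ varies, each of these two sets runs through a chain. Every member of $\cC$
is therefore a Boolean combination of members of these two chains and of the
chain $\{Z\}$.

It remains to add $3t$ chains, one at a time. Let $\cF$ be the family of Boolean
combinations of the systems added so far, and let $\cC$ be the next chain. Every
new Boolean combination has the form $(F\cap C)\cup(G\setminus C)$ with
$F,G\in\cF$ and $C\in\cC$. By Proposition \ref{rules}(i), the quantity $\mu+1$ at
most doubles. Together with (\ref{base}) this proves the theorem. \done

Theorem \ref{general} applies, for inst, to the unions of a bounded number
of axis-parallel boxes in $\mathbb{R}^k$, and to Boolean combinations of a
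bounded number of balls in an ultrametric space. In the plane, Step A also
handles half-planes of arbitrary directions.

\begin{cor}\label{polygons}
Let $X\subseteq\mathbb{R}^2$ be finite, and let $\cF$ be the family of the
subsets of $X$ that are cut out by Boolean combinations of $k$ half-planes. Then
\[
\mu(\cF)<\left(\binom k2+1\right)\left(\binom{k+2}2+1\right).
\]
\end{cor}

\pf Consider one member $F$. Without changing their traces on $X$, we may move
the $k$ half-planes so that their boundary lines are distinct, are not vertical
and avoid $X$. The vertical lines through the crossing points cut the plane into
at most $\binom k2+1$ half-open strips. Inside one strip the $k$ lines lie above
one another in a fixed order, and membership in the Boolean combination changes
across some of them. Multiplying the affine functions of those lines, and
adjusting the sign, we get a polynomial $p$ of degree at most $k$ such that $F$
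agrees with $\{p>0\}$ on the strip.

By Proposition \ref{dudley}, the traces on $X$ of all such sets $\{p>0\}$ form a
system with $\mu\le\binom{k+2}2$. The traces of the half-planes to the left of a
vertical line form a chain. The claim follows from $\binom k2$ applications of
Proposition \ref{rules}(i). \done

By \cite{CCMW}, each of the systems above has an unlabeled sample compression
scheme whose size is at most the bound we obtained for $\mu$.

We now turn to Open problem \ref{op2}. Its solution comes from determining
exactly how large $\mu$ can be for a system with a given number of members.

\begin{thm}\label{dual}
Suppose that every element of the ground set lies in at most $d$ members of
$\cF$, or else is missed by at most $d$ members. Then $\mu(\cF)\le d$. In
particular every system with $m$ members has $\mu\le\lfloor m/2\rfloor$, and this
is best possible for every $m\ge1$. For every $d$ there is a maximum system of
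$VC$ dimension $d$ whose dual $VC$ dimension and Radon number are both $2d+1$.
\end{thm}

\pf Let $\cF=\{F_1,\dots,F_m\}$. After a bit flip, every element lies in at most
$d$ members. Assign to an element $x$ the real polynomial
\[
v_x(z)=\prod_{i\,:\,x\in F_i}(z-i),
\]
which has degree at most $d$. These polynomials, viewed as vectors, define a
matroid on the ground set. We have $F_i=\{x:v_x(i)=0\}$, and the polynomials of
degree at most $d$ that vanish at $i$ form a space of dimension $d$. So each
$F_i$ is a flat of rank at most $d$. Proposition \ref{rules}(ii), applied to the
$0$-maximum system $\{[n]\}$, gives $\mu(\cF)\le d$. For a system with $m$
members the hypothesis always holds with $d=\lfloor m/2\rfloor$.

Now take the ground set $2^{[m]}$, and let $F_i$ consist of the subsets of $[m]$
that contain $i$. The sets $F_1,\dots,F_m$ cut the ground set into $2^m$ nonempty
parts. So every system that contains them has dual $VC$ dimension at least $m$.
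If such a system is $d$-maximum, then $m\le2d+1$ by Proposition \ref{chase}, that
is, $d\ge\lfloor m/2\rfloor$. This shows that the bound is best possible.

Finally let $m=2d+1$. By the first part, $F_1,\dots,F_m$ lie in a $d$-maximum
system. Its dual $VC$ dimension is at least $2d+1$. By Proposition \ref{chase},
both the dual $VC$ dimension and the Radon number are exactly $2d+1$. \done

\section{Concluding remarks and future work}\label{remarks}

Our bounds depend on how a family is defined, not just on its $VC$ dimension.
They do not settle Open problem \ref{op1} in general, and they do not improve the
general bound of \cite{Cai} on sample compression. Three special cases of that
problem seem to be the natural next steps.

The first is the semialgebraic case. Proposition \ref{dudley} covers one
polynomial inequality, Theorem \ref{algebraic} covers any number of equations,
and Corollary \ref{polygons} covers linear inequalities in the plane. We do not
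know whether $\mu$ is bounded for the intersections of two half-spaces in
$\mathbb{R}^k$ when $k$ is fixed but arbitrary. It would be enough to have a
version of Proposition \ref{rules}(i) in which $C$ ranges over half-spaces
instead of a chain.

The second is the case of bounded Littlestone dimension. Boolean combinations of
systems of bounded height have this property, but our method needs such a
representation to be given.

The third brings us back to \cite{MR2}. Is every extremal system of $VC$
dimension $d$ contained in a maximum system whose dimension depends only on $d$?
Step A works for all extremal systems, while Step B relies on the flags of Lemma
\ref{flag}, which we can construct only through maximum systems. A positive
answer would show that, up to a bounded change of dimension, extremal and maximum
systems have the same subsystems.

\end{document}
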